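\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Faber--Krahn inequality on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact Faber--Krahn inequality on the Hamming cube $\{0,1\}^n$. For all large $n$ and every $1\le r\le n/2-n^{0.99}$, the Hamming balls of radius $r$ are the only sets of their size with the least first Dirichlet eigenvalue. This confirms, for all but $o(n)$ of the radii up to $n/2$, a prediction of Bollob\'as, Lee and Letzter on a problem going back to Friedman and Tillich. To our knowledge, exact optimality was known only for fixed $r$. We also show that a restriction on the radius is needed: balls of radius $n/2-O(\sqrt n)$ are not optimal. The proof combines the discrete Schwarz rearrangement of Hajaiej, Han and Hua with a martingale argument along random chains.
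\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Faber--Krahn inequality says that among Euclidean domains of given volume the ball has the least first Dirichlet eigenvalue. Its classical proof is short. One replaces the first eigenfunction by its Schwarz rearrangement, which preserves the $L^2$ norm and does not increase the energy.

On graphs, exact results of this kind are rare. Regular trees were treated by Leydold \cite{Ley} and Pruss \cite{Pru}. For the lattice $\Z^d$, asymptotic results are proved in \cite{SR,CKLM}. The basic obstacle is that a graph need not have an ordering of its vertices along which every function can be rearranged. Hajaiej, Han and Hua \cite{HHH} showed that $\Z^2$ has no such ordering, and they found a substitute. One rearranges along the lines of finitely many coordinate and diagonal directions, consistently oriented, and iterates until nothing changes. The limit is not determined by the distribution of the function. It does, however, satisfy the P\'olya--Szeg\H{o} inequality, and it is monotone in every one of these directions.

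We apply this idea to the Hamming cube $Q_n=\{0,1\}^n$, whose points we identify with subsets of $[n]=\{1,\dots,n\}$. Let $A$ be its adjacency operator. For $\varnothing\neq X\subset Q_n$, put
\[
\lambda(X)=\max\{\ip{f}{Af}:\ \|f\|=1,\ \supp f\subset X\}.
\]
This is the largest eigenvalue of the subgraph induced by $X$, and $n-\lambda(X)$ is the first Dirichlet eigenvalue of $X$. Let $B_r=\{x:|x|\le r\}$. Its translates are the Hamming balls of radius $r$. The Faber--Krahn problem asks whether
\begin{equation}\label{FK}
|X|\le |B_r|\quad\Longrightarrow\quad \lambda(X)\le\lambda(B_r).
\end{equation}
The problem goes back to Friedman and Tillich \cite{FT} and, in its exact form, to Fink; see \cite{BLL}. One motivation is coding theory. Small sets with large $\lambda$ give upper bounds on the size of codes, and Hamming balls give the first linear programming bound \cite{FT,NS}.

Samorodnitsky \cite{Sam} proved an asymptotic form of \eqref{FK} by means of a nonlinear logarithmic Sobolev inequality. Avni and Samorodnitsky \cite{AS} extended asymptotic optimality to sets occupying any vanishing fraction of the cube. Bollob\'as, Lee and Letzter \cite{BLL} proved \eqref{FK} up to a factor $1+o(1)$ for $r=o(n)$, and exactly when $r$ is fixed and $n$ is large. They predicted that Hamming balls are maximizers in most cases. We know of no exact result for growing $r$. For $r$ proportional to $n$, the entropy method gives about $2\sqrt{r(n-r)}$, which exceeds $\lambda(B_r)$ by a term of order $n^{1/3}$. By contrast, moving one point of $B_r$ changes $\lambda$ by an exponentially small amount.

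It is known that subcubes beat balls when $r$ is very close to $n/2$. Our first result shows that \eqref{FK} fails in the whole central window.

\begin{theorem}\label{thm:neg}
Let $M>0$. If $n$ is large enough and $n/2-M\sqrt n\le r\le n/2$, then there is a set $X\subset Q_n$ with $|X|<|B_r|$ and $\lambda(X)>\lambda(B_r)$.
\end{theorem}

Our main result proves \eqref{FK}, with its cases of equality, outside a slightly larger window.

\begin{theorem}[Faber--Krahn inequality on the cube]\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$ and $1\le r\le n/2-n^{0.99}$. If $X\subset Q_n$ and $|X|\le|B_r|$, then
\[
\lambda(X)\le\lambda(B_r).
\]
Moreover, equality holds if and only if $X$ is a Hamming ball of radius $r$.
\end{theorem}

The exponent $0.99$ is not optimized. We do not locate the transition between the two theorems, and we do not identify the optimal sets whose size is not that of a ball.

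The rearrangement reduces Theorem~\ref{thm:main} to sets that are monotone in the directions $e_i$ and $e_j-e_i$. On the cube its individual steps are the classical compressions \cite{Fra}, already used for this problem in \cite{BLL}. The new part of the proof is the way in which the monotonicity is exploited.

For large $r$, a random maximal chain leaves a monotone set once and for all, after some level $T$. Along each chain we have the radial eigenvalue problem for the ball $B_T$. We modify the eigenfunction along the chain by a martingale correction, which keeps the boundary condition and frees the non-radial part of the energy. That part then pays for the fluctuations of $T$ through a logarithmic Sobolev inequality. The usual sharp constant would leave no room for errors, because translates of the ball are also optimal. Monotonicity excludes the translates and gives a strictly better constant. For small $r$, the diagonal directions yield a spectral gap, and a direct comparison finishes the proof.

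Section 2 fixes the notation, and Section 3 proves Theorem~\ref{thm:neg}. In Section 4 we define the Schwarz rearrangement on the cube. Section 5 contains the proof of Theorem~\ref{thm:main}, and Section 6 gives two applications. A two-point inequality is proved in Appendix A.

\section{Preliminaries}

\subsection{The cube and its radial functions}
We write $S_k=\{x:|x|=k\}$. Inner products and norms refer to counting measure, and $\sum_{xy}$ runs over unordered edges. The letters $C,c$ and the symbol $O$ denote absolute constants, except in Section 3. If $X$ is connected, then by the Perron--Frobenius theorem $\lambda(X)$ is attained by a unique unit function that is positive on $X$. We call it the \emph{ground state} of $X$. In this case every proper subset of $X$ has a smaller eigenvalue.

Let $a(t)=\sqrt{(t+1)(n-t)}$, a concave function on $[-1,n]$, and let $a_k=a(k)$. The bipartite graph between $S_k$ and $S_{k+1}$ is biregular and has norm $a_k$. In particular, the compression of $A$ to $B_D$ has norm at most $2\sqrt{Dn}$. For a real sequence $u=(u_0,\dots,u_n)$ put
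\begin{equation}\label{J}
J(u)=2\sum_k a_ku_ku_{k+1}\le\sum_k(a_k+a_{k-1})u_k^2 .
\end{equation}
If $f=\binom nk^{-1/2}u_k$ on each $S_k$, then $\|f\|=\|u\|$ and $\ip f{Af}=J(u)$.

Let $\phi_r$ be the ground state of $B_r$, where $r<n$. It is radial, so
\[
\Lambda_r:=\lambda(B_r)=\max\{J(u):\ \|u\|=1,\ \supp u\subset[0,r]\}.
\]
On $B_r$ the function $\phi_r$ is strictly decreasing in $|x|$. This follows by induction from the eigenvalue equation, written as
\[
(n-k)\big(\phi_r(k)-\phi_r(k+1)\big)=(n-\Lambda_r)\phi_r(k)+k\big(\phi_r(k-1)-\phi_r(k)\big).
\]

\begin{lemma}\label{lem:radial}
For $1\le t<n/2$,
\[
\Lambda_{t+1}\ge \frac{a_t}{a_{t-1}}\Lambda_t,\qquad 2a_{t-1}(1-Ct^{-2/3})\le\Lambda_t\le2a_{t-1}.
\]
\end{lemma}

\begin{proof}
Shifting a nonnegative maximizer for $\Lambda_t$ one step to the right multiplies the $k$-th term of $J$ by $a_{k+1}/a_k\ge a_t/a_{t-1}$. This gives the first inequality. The last one holds because $a_k\le a_{t-1}$ for $k\le t-1$. For the remaining one, let $m=\lceil t^{1/3}\rceil$ and test with $u_{t+1-j}=\sin\frac{\pi j}{m+1}$, $1\le j\le m$. Since $a_{t-1-j}\ge a_{t-1}(1-j/t)$, we get $\Lambda_t\ge2a_{t-1}(1-m/t)\cos\frac\pi{m+1}$.
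\end{proof}

\subsection{Random chains}
Order $[n]$ uniformly at random, and let $Z_k$ be the set of the first $k$ elements. Then $(Z_k)$ is a Markov chain, and $Z_k$ is uniform on $S_k$. For $g:S_k\to\R$ define
\[
\cT(g)=\frac12\sum_{\tau}\E\big(g(Z_k)-g(\tau Z_k)\big)^2,
\]
where $\tau$ runs over the transpositions of $[n]$. The \emph{extension} of $g$ to $Q_n$ is
\[
G(x)=\E\big[g(Z_k)\,\big|\,Z_{|x|}=x\big].
\]

\begin{lemma}\label{lem:chain}
Let $g:S_k\to\R$, $1\le k<n$, and let $G$ be its extension. Then:
\begin{enumerate}[(i)]
\item $\E\big(g(Z_k)-\E[g(Z_k)|Z_{k-1}]\big)^2=a_{k-1}^{-2}\,\cT(g)$;
\item $\E\big(G(Z_{j+1})-G(Z_j)\big)^2\le a_j^{-2}\,\cT(g)$ for $0\le j<n$;
\item $\E\big(G(Z_j)-g(Z_k)\big)^2\le\cT(g)\sum_{\min(j,k)\le i<\max(j,k)}a_i^{-2}$ for $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the mean of $(g(x)-g(y))^2$ over the pairs in $S_k$ at distance $2$. Then $\cT(g)=\frac12k(n-k)D$. Two conditionally independent copies of $Z_k$ given $Z_{k-1}$ are distinct with probability $\frac{n-k}{n-k+1}$, and in that case they form a uniform such pair. So the left side of (i) equals $\frac12\frac{n-k}{n-k+1}D$, which proves (i). In the same way, conditioning on $Z_{k+1}$ instead gives $\frac12\frac k{k+1}D=a_k^{-2}\cT(g)$.

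The map $g\mapsto G|_{S_j}$ is a contraction in mean square and commutes with permutations. Hence $\cT(G|_{S_j})\le\cT(g)$. The process $G(Z_j)$ is a martingale for $j\le k$ and a reverse martingale for $j\ge k$. Thus (ii) follows from the two identities just proved, and (iii) follows from (ii) by orthogonality of the increments.
\end{proof}

\section{Proof of Theorem \ref{thm:neg}}

The idea is that central balls behave like Gaussian half-lines, and that one coordinate of macroscopic weight does slightly better.

Suppose that the theorem fails along a sequence $n\to\infty$. We may assume that $(n-2r)/\sqrt n\to\alpha\in\R$. Constants in this section may depend on $\alpha$. Let $\varphi$ be the standard Gaussian density, and let
\[
\nu=\min\Big\{\int F'^2\varphi:\ \int F^2\varphi=1,\ F=0\text{ on }(-\infty,\alpha]\Big\}.
\]
On $[\alpha,\infty)$ the nonnegative minimizer $F$ is a Hermite function. It is smooth there, $F$ and $F'$ grow at most polynomially, and $F'(\alpha+)>0$.

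\underline{Step 1}: We show that $\liminf(n-\Lambda_r)\ge2\nu$.

We may assume that $n-\Lambda_r$ is bounded. Put $s_k=(n-2k)/\sqrt n$ and $\pi_k=2^{-n}\binom nk$. Write $2^{n/2}\phi_r=F_n(s_k)$ on $S_k$, with $F_n$ piecewise linear. Then
\[
\sum_k\pi_kF_n(s_k)^2=1,\qquad n-\Lambda_r=\sum_k\pi_k(n-k)\big(F_n(s_k)-F_n(s_{k+1})\big)^2 .
\]
Since $a_k+a_{k-1}\le n+1-s_k^2/4$, inequality \eqref{J} shows that $\sum_k\pi_ks_k^2F_n(s_k)^2$ is bounded. By the local central limit theorem, a subsequence of $F_n$ converges locally uniformly and weakly in $H^1_{\rm loc}$. By the moment bound, the limit is admissible in the definition of $\nu$. Lower semicontinuity gives the claim.

\underline{Step 2}: We construct a better set.

Let $\varepsilon>0$ be small, $\sigma=\sqrt{1-\varepsilon^2}$, and $\xi_i=1-2x_i$. For a constant $K$ define
\[
\zeta_n=\frac{\sigma}{\sqrt{n-1}}\sum_{i<n}\xi_i+\varepsilon\xi_n-K\varepsilon^4,\qquad X_n=\{\zeta_n>\alpha\}.
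\]
Under the uniform measure, $\zeta_n$ converges in law to $\zeta=\zeta'+\varepsilon\xi$. Here $\zeta'$ is normal with mean $-K\varepsilon^4$ and variance $\sigma^2$, and $\xi$ is an independent random sign.

For $K=0$ the density of $\zeta$ is even in $\varepsilon$, and its $\varepsilon^2$-coefficient vanishes. So it equals $\varphi(s)+O(\varepsilon^4e^{-s^2/4})$. We can therefore fix $K$ such that $\mathbb P(\zeta>\alpha)<\int_\alpha^\infty\varphi$ for all small $\varepsilon$. Then $|X_n|<|B_r|$ for large $n$. The expansion of the density of $\zeta$ remains valid for this $K$, and $\zeta'$ has density $\varphi(s)+O(\varepsilon^2e^{-s^2/4})$.

Testing with $F(\zeta_n)$ and using the central limit theorem, we get
\[
\limsup\big(n-\lambda(X_n)\big)\le\frac{2\sigma^2\E F'(\zeta)^2+\frac12\E\big(F(\zeta'+\varepsilon)-F(\zeta'-\varepsilon)\big)^2}{\E F(\zeta)^2}.
\]
We have $\E F(\zeta)^2=1+O(\varepsilon^4)$ and $\E F'(\zeta)^2=\nu+O(\varepsilon^4)$. Also
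\[
\big(F(s+\varepsilon)-F(s-\varepsilon)\big)^2=4\varepsilon^2\big(m(s)-v(s)\big),
\]
where $m(s)$ is the mean of $F'^2$ and $v(s)$ is the variance of $F'$ over $[s-\varepsilon,s+\varepsilon]$. Now $\int m\varphi=\nu+O(\varepsilon^2)$. Since $F'$ jumps at $\alpha$, we have $v(s)\ge c$ for $|s-\alpha|\le\varepsilon/2$. The quotient is therefore at most $2\nu-c\varepsilon^3+O(\varepsilon^4)$, which is less than $2\nu$ for small $\varepsilon$. By Step 1, $\lambda(X_n)>\Lambda_r$ for large $n$, a contradiction. \qed

\section{Schwarz rearrangement on the Hamming cube}

\subsection{Definition}
We adapt the construction of \cite[Section 4]{HHH}. Let
\[
\vec E=\{e_i:1\le i\le n\}\cup\{e_j-e_i:1\le i<j\le n\}.
\]
A line parallel to $e\in\vec E$ meets $Q_n$ in at most two points. Put $H_e=\{x\in Q_n:x+e\in Q_n\}$, which is a subcube. Let $\sigma_e$ be the automorphism that exchanges $x$ and $x+e$ for $x\in H_e$ and fixes all other points. For $f\ge0$, the \emph{one-step rearrangement} $R_ef$ equals $\max(f,f\circ\sigma_e)$ on $H_e$, equals $\min(f,f\circ\sigma_e)$ on $\sigma_eH_e$, and equals $f$ elsewhere.

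\begin{definition}
Apply the operators $R_e$, $e\in\vec E$, repeatedly in a fixed cyclic order. The limit $f^*$ is the \emph{Schwarz rearrangement} of $f$.
\end{definition}

Each step permutes the values of $f$. Each step that changes $f$ strictly decreases $\sum_xf(x)\sum_{i\in x}i$. Hence the process stops after finitely many steps, and $R_ef^*=f^*$ for all $e\in\vec E$. In particular $X=\supp f^*$ has the following two properties:
\begin{itemize}
\item[(S1)] if $x\in X$ and $y\subset x$, then $y\in X$;
\item[(S2)] if $x\in X$, $j\in x$, $i\notin x$ and $i<j$, then $(x\setminus\{j\})\cup\{i\}\in X$.
\end{itemize}
We call a nonempty set with these properties \emph{Schwarz symmetric}. By (S1), such a set is connected.

\subsection{The P\'olya--Szeg\H{o} inequality}

\begin{lemma}\label{lem:PS}
For $f\ge0$ we have $\|f^*\|=\|f\|$, $|\supp f^*|=|\supp f|$, and
\[
\ip{f}{Af}\le\ip{f^*}{Af^*}.
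\]
Moreover, if equality holds and $f^*=\phi_r$, then $f$ is a translate of $\phi_r$.
\end{lemma}

\begin{proof}
Fix $e$, and write $H=H_e$, $\sigma=\sigma_e$ and $D=f-f\circ\sigma$. The only edges between $H$ and $\sigma H$ have the form $\{x,\sigma x\}$. Edges at a fixed point of $\sigma$ are permuted by $\sigma$. The total contribution of these two kinds of edges is unchanged by $R_e$. Pairing each edge inside $H$ with its image, we obtain
\begin{equation}\label{polar}
\ip{R_ef}{AR_ef}-\ip f{Af}=\sum_{xy\subset H}\big(|D(x)D(y)|-D(x)D(y)\big)\ge0 .
\end{equation}
This proves the inequality.

For the last statement we go backwards through the steps. Suppose that \eqref{polar} vanishes and that $F=R_ef$ is the translate of $\phi_r$ centered at $z$. If $\sigma z=z$, then $F=F\circ\sigma$, and so $f=F$. Otherwise $z\in H$, because $F\ge F\circ\sigma$ on $H$. Then every $x\in H$ is closer to $z$ than $\sigma x$ is. Hence on $H$ the function $|D|=F-F\circ\sigma$ is positive exactly on $H\cap\supp F$. This set is a ball in the subcube $H$, so it is connected. By \eqref{polar}, $D$ has constant sign on it. Therefore $f=F$ or $f=F\circ\sigma$, and both are translates of $\phi_r$.
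\end{proof}

\section{The Faber--Krahn inequality}

\subsection{A logarithmic Sobolev inequality for monotone weights}
For $0<p<1/2$ put
\[
q=\frac{1-p}p,\qquad\omega=\sqrt q,\qquad\kappa=\omega-\frac1\omega,\qquad\gamma=\frac{\kappa}{\log q}.
\]
Let $\mu(x)=p^{|x|}(1-p)^{n-|x|}$, and define
\[
\cE(G)=\sum_{xy}\sqrt{\mu(x)\mu(y)}\,\big(G(x)-G(y)\big)^2 .
\]
The sharp logarithmic Sobolev constant of $\cE$ is $\gamma$ \cite[Theorem A.2]{DS}. We need a better constant for a restricted class of weights. The passage from two points to the cube is the standard tensorization, which goes back to Gross \cite{Gro}.

\begin{lemma}\label{lem:LS}
Let $v\ge0$, $v\not\equiv0$, satisfy $v(x\cup\{i\})\le q\,v(x)$ for all $x$ and all $i\notin x$. Let
\[
0\le\gamma_*\le\big(1+c_0\min\{(1-2p)^2,1/\log q\}\big)\gamma,
\]
where $c_0>0$ is the absolute constant of Lemma~\ref{lem:two}. Then every $G$ with $\supp G\subset\supp v$ satisfies
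\[
\gamma_*\,\E_\mu\Big[G^2\log\frac v{\E_\mu v}\Big]\le\cE(G).
\]
\end{lemma}

\begin{proof}
Replacing $v$ by $v+\varepsilon$ and letting $\varepsilon\to0$, we may assume that $v>0$. Let $v_i=\E_\mu[v\,|\,x_1,\dots,x_i]$. As a function of $x_i$, the ratio $v_i/v_{i-1}$ has mean $1$, and its value at $1$ is at most $q$ times its value at $0$. Apply Lemma~\ref{lem:two} in the variable $x_i$, and average over the other variables. This bounds $\gamma_*\E_\mu[G^2\log(v_i/v_{i-1})]$ by the part of $\cE(G)$ in direction $i$. Now sum over $i$.
\end{proof}

\subsection{Large radii}
In this subsection $n$ is large and $(\log n)^{100}\le r\le n/2-n^{0.99}$. We take $p=r/n$ and set
\[
\delta=r^{-0.01},\qquad\eta=r^{-0.045},\qquad L=\lceil r^{0.4}\rceil,\qquad k_0=r-\lceil\sqrt r\,\rceil .
\]
Then
\[
1-2p\ge\delta,\qquad2\delta\le\log q\le1/\delta,\qquad\delta\omega\le\kappa\le\omega,\qquad\eta=o(\delta^4),
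\]
and $r+3L<n/2$. In particular, Lemma~\ref{lem:LS} applies with $\gamma_*=(1+\delta^3)\gamma$.

Note that $\sqrt{r(n-r)}=r\omega$ and $a''=-(n+1)^2/(4a^3)$. For $r/3\le t\le3r/2$ we therefore have $a(t)\ge cr\omega$, $|a''(t)|\le C\omega/r$, and
\begin{equation}\label{a}
a(t)=r\omega+O\big(\omega(|t-r|+1)\big),\qquad2a'(t)=\kappa+O\big(\omega(|t-r|+1)/r\big).
\end{equation}
By Lemma~\ref{lem:radial}, $\Lambda_r=2r\omega+O(\omega r^{1/3})$.

For an integer $0\le T\le r+2L$ we write
\[
b=b(T)=\max(T-r,-L).
\]
The next two lemmas compare $B_T$ with $B_r$, first in eigenvalue and then in size. In both comparisons the error vanishes at $T=r$. This is what allows an exact result.

\begin{lemma}\label{lem:1d}
If $u$ is a real sequence supported in $[0,T]$, then
\[
J(u)-\Lambda_r\|u\|^2\le\kappa(b+\eta|b|)\sum_{k\ge k_0}u_k^2 .
\]
\end{lemma}

\begin{proof}
\underline{Step 1}: We show that
\begin{equation}\label{incr}
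|\Lambda_{t+1}-\Lambda_t-\kappa|\le\eta\kappa/2\qquad\text{for }r-L\le t<r+2L .
\end{equation}
By Lemma~\ref{lem:radial} and \eqref{a},
\[
\Lambda_{t+1}-\Lambda_t\ge(a_t-a_{t-1})\Lambda_t/a_{t-1}\ge\kappa\big(1-CL/(\delta r)\big).
\]
For the upper bound, let $w\ge0$ be a unit maximizer for $\Lambda_{t+1}$. Shifting it one step to the left gives
\[
\Lambda_{t+1}-\Lambda_t\le2\sum_{k\le t}(a_k-a_{k-1})w_kw_{k+1}.
\]
For $0\le k\le t$ we have
\[
a_k-a_{k-1}\le a_t-a_{t-1}+C\omega r^{-1/2}(t-k).
\]
For $k\ge r/2$ this follows from the bound on $a''$. For $k<r/2$ it follows from $a_k-a_{k-1}\le a_0\le2\omega\sqrt r$. By concavity, $a_t-a_k\ge\delta\omega(t-k)/3$. Finally,
\[
2\sum_{k\le t}(a_t-a_k)w_kw_{k+1}\le2a_t-\Lambda_{t+1}\le C\omega r^{1/3}.
\]
Together these give $\Lambda_{t+1}-\Lambda_t\le\kappa(1+C\delta^{-2}r^{-1/6})$. This proves \eqref{incr}.

\underline{Step 2}: By \eqref{incr} and the monotonicity of $\Lambda_T$,
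\begin{equation}\label{first}
J(u)-\Lambda_r\|u\|^2\le\kappa(b+\eta|b|/2)\|u\|^2 .
\end{equation}
For $b\le0$ this implies the lemma. Let $b>0$. By \eqref{J} we also have
\begin{equation}\label{second}
J(u)-\Lambda_r\|u\|^2\le\sum_kV_ku_k^2,\qquad V_k=a_k+a_{k-1}-\Lambda_r .
\end{equation}
Here $V_k\le C\omega L$ for $k\le r+2L$, and $V_k\le-\kappa\sqrt r/2$ for $k<k_0$. Add \eqref{first} and \eqref{second} with weights $1-\theta$ and $\theta=4b/\sqrt r$. For $k<k_0$ the coefficient of $u_k^2$ is then nonpositive. For $k\ge k_0$ it is at most $\kappa b(1+\eta/2+C\delta^{-1}r^{-0.1})\le\kappa b(1+\eta)$.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $\beta=1/(1+\delta^3)$ and
\[
\psi(T)=q^{\beta(b+5\eta|b|)/(1-2\eta)} .
\]
Then $\psi(T)\le\psi(T+1)\le q\,\psi(T)$, $\psi(r)=1$, and
\begin{equation}\label{vol}
\psi(T)-1<\beta\Big(\frac{|B_T|}{|B_r|}-1\Big)\qquad\text{for }T\ne r .
\end{equation}
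\end{lemma}

\begin{proof}
The first assertions follow from $\eta=o(\delta^3)$. If $T<r-L$, then $\psi(T)\le e^{-\delta L}<1-\beta$, and \eqref{vol} follows. So let $T\ge r-L$.

For $|t-r|\le2L$ we have $\binom n{t+1}/\binom nt=q(1+O(L/r))$. These ratios decrease in $t$, so
\[
|B_{t+1}|/|B_t|\ge q(1-CL/r).
\]
If $t\ge r-L$ and $\tilde q=q(1+CL/r)$, then $|B_t|\ge\binom n{t+1}\sum_{j=1}^L\tilde q^{-j}$. Hence
\[
|B_{t+1}|/|B_t|\le\tilde q/(1-\tilde q^{-L})\le q(1+C'L/r).
\]
Since $L/r=o(\eta\log q)$, we conclude that
\[
|B_T|/|B_r|\ge\rho:=q^{b-\eta|b|}.
\]

We can write $\psi(T)=\rho^\alpha$ with $\alpha=\beta+O(\eta)$. The slope $(\rho^\alpha-1)/(\rho-1)$ is decreasing in $\rho$. At $\rho=e^{\pm\delta}$ it equals
\[
\alpha\mp\tfrac12\alpha(1-\alpha)\delta\,(1+O(\delta))=\beta\mp(\tfrac12+o(1))\delta^4 .
\]
For $b\ne0$ we have $|\log\rho|\ge\delta$. So the slope is less than $\beta$ if $b>0$, and greater than $\beta$ if $b<0$. In both cases $\rho^\alpha-1<\beta(\rho-1)$.
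\end{proof}

\begin{prop}\label{prop:large}
If $X$ is Schwarz symmetric, $|X|\le|B_r|$ and $X\ne B_r$, then $\lambda(X)<\Lambda_r$.
\end{prop}

\begin{proof}
We may assume that $X\not\subset B_r$. Then $X$ meets $S_r$, by (S1). Let $f$ be the ground state of $X$.

\underline{Step 1}: We remove the levels above $r+2L$.

For any function $h=\sqrt\mu\,G$, expanding the square in $\cE(G)$ gives
\[
\ip h{Ah}=\sum_x\big(2r\omega+\kappa(|x|-r)\big)h(x)^2-\cE(G).
\]
By (S1), Lemma~\ref{lem:LS} applies to $v=\mathbf 1_X/(|X|\mu)$, which has mean $1$. Each point of $B_r$ has at least the $\mu$-mass of a point of $S_r$, and $|X|\le|B_r|$. Hence $v(x)\ge q^{|x|-r}$ on $X$. It follows that, for $h$ supported in $X$,
\begin{equation}\label{crude}
\ip h{Ah}\le\sum_x\big(2r\omega-\delta^3\kappa(|x|-r)\big)h(x)^2 .
\end{equation}

Let $\vartheta(x)=\frac\pi2\min\{1,(|x|-r-L)_+/L\}$, and put $f_1=f\cos\vartheta$ and $f_2=f\sin\vartheta$. We use the IMS localization formula (see \cite{CFKS}), which here reads
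\[
\ip f{Af}=\ip{f_1}{Af_1}+\ip{f_2}{Af_2}+2\sum_{xy}f(x)f(y)\big(1-\cos(\vartheta(x)-\vartheta(y))\big).
\]
The last term is at most $C\omega rL^{-2}\sum_{|x|\ge r+L}(f_1^2+f_2^2)$. By \eqref{crude},
\[
\ip{f_2}{(A-\Lambda_r)f_2}\le-\tfrac12\delta^4\omega L\|f_2\|^2 .
\]
Since $\omega rL^{-2}$ is both $o(\delta^4\omega L)$ and $o(\eta\kappa L)$, we obtain
\begin{equation}\label{ims}
\lambda(X)-\Lambda_r\le\ip{f_1}{(A-\Lambda_r)f_1}+\eta\kappa L\sum_{|x|\ge r+L}f_1(x)^2 .
\end{equation}

\underline{Step 2}: We restrict to a random chain.

Let $X_1=X\cap B_{r+2L}$ and $T=\max\{k:Z_k\in X_1\}$, and let $b=b(T)$. By (S1), $Z_k\in X_1$ if and only if $k\le T$. Therefore
\[
\E|B_T|=\sum_k\binom nk\mathbb P(Z_k\in X_1)=|X_1|\le|B_r| .
\]
The variable $T$ is not identically $r$, since otherwise $X\supset B_r$. By Lemma~\ref{lem:vol},
\begin{equation}\label{mean}
\E\psi(T)<1 .
\end{equation}

Put $g_k=\binom nk^{1/2}f_1|_{S_k}$, $u_k=g_k(Z_k)$ and $\cT_k=\cT(g_k)$. The random sequence $u$ is supported in $[0,T]$, and
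\[
\E\|u\|^2=\|f_1\|^2,\qquad\E J(u)=\ip{f_1}{Af_1}.
\]
Let $I=\{k_0,\dots,r+2L\}$. If $k\ge r+L$ and $u_k\ne0$, then $b\ge L$. So \eqref{ims} becomes
\begin{equation}\label{chain}
\lambda(X)-\Lambda_r\le\E\big[J(u)-\Lambda_r\|u\|^2\big]+\eta\kappa\sum_{k\in I}\E\big[|b|u_k^2\big].
\end{equation}

\underline{Step 3}: We correct $u$ by its martingale increments.

For $j\in I$ let $\Delta_j=u_j-\E[u_j|Z_{j-1}]$. By Lemma~\ref{lem:chain}, $\E\Delta_j^2=a_{j-1}^{-2}\cT_j$. Let $m=\lceil r^{1/4}\rceil$ and $\theta_i=(1-i/m)_+$, and define
\[
\tilde u_k=u_k+\sum_{j\in I,\ j>k}\theta_{j-k}\Delta_j .
\]
If $j\ge T+2$, then $Z_{j-1}\notin X_1$. By (S1) no superset of $Z_{j-1}$ lies in $X_1$, so $\Delta_j=0$. Thus $\tilde u$ \emph{is still supported in $[0,T]$}.

The $\Delta_j$ are mutually orthogonal. Moreover, $\E\Delta_ju_k=0$ for $k<j$, and $\E\Delta_ju_j=\E\Delta_j^2$. Since $\Delta_j$ enters $\tilde u_k$ only for $k<j$, no other correlations occur when we expand. We get
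\[
\E\big[J(\tilde u)-\Lambda_r\|\tilde u\|^2\big]=\E\big[J(u)-\Lambda_r\|u\|^2\big]+\sum_{j\in I}w_j\,\E\Delta_j^2,
\]
where
\[
w_j=2a_{j-1}\theta_1+2\sum_{i\ge1}a_{j-i-1}\theta_i\theta_{i+1}-\Lambda_r\sum_{i\ge1}\theta_i^2 .
\]
By \eqref{a}, replacing each $a_k$ by $r\omega$ and $\Lambda_r$ by $2r\omega$ changes $w_j$ by $O(m\omega\sqrt r)$. After this replacement its value is
\[
r\omega\Big(2\theta_1-\theta_1^2-\sum_{i\ge1}(\theta_i-\theta_{i+1})^2\Big)=r\omega\Big(1-\frac1m\Big).
\]
Hence $w_j\E\Delta_j^2\ge(1-\eta)\cT_j/(r\omega)$. We apply Lemma~\ref{lem:1d} to $\tilde u$ and use \eqref{chain}:
\begin{equation}\label{key}
\lambda(X)-\Lambda_r\le\sum_{k\in I}\Big(\kappa\,\E\big[(b+\eta|b|)\tilde u_k^2+\eta|b|u_k^2\big]-\frac{1-\eta}{r\omega}\cT_k\Big).
\end{equation}
By orthogonality we also have
\begin{equation}\label{tilde}
\sum_k\E(\tilde u_k-u_k)^2\le\frac{Cm}{(r\omega)^2}\sum_{k\in I}\cT_k .
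\end{equation}

\underline{Step 4}: We pass from the layers $S_k$ to the measure $\mu$.

Let $K$ be binomial with parameters $(n,p)$ and independent of the chain, so that $Z_K$ has law $\mu$. For $k\in I$ let $G_k$ be the extension of $g_k$, and put $\hat u_k=G_k(Z_K)$. By Lemma~\ref{lem:chain}(ii),
\begin{equation}\label{energy}
\cE(G_k)\le\sum_{j<n}\mathbb P(K=j)\,\frac{n-j}{\omega}\,\frac{\cT_k}{a_j^2}\le\frac{\cT_k}\omega\,\E\frac1{K+1}\le\frac{\cT_k}{r\omega}.
\end{equation}
Next, $\E|K-k|\le C\sqrt r$, and $|K-r|>r/2$ has probability at most $2e^{-cr}$. We also have $\sum_{0\le j<n}a_j^{-2}\le Cn^{-1}\log n$ and $(r\omega)^2\le rn$. So Lemma~\ref{lem:chain}(iii) gives
\begin{equation}\label{hat}
\E(\hat u_k-u_k)^2\le\frac{C\sqrt r}{(r\omega)^2}\,\cT_k .
\end{equation}

For real $s,t$ we have $|s^2-t^2|\le\eta t^2+2\eta^{-1}(s-t)^2$. Since $|b|\le2L$, this yields
\[
(b+\eta|b|)\tilde u_k^2+\eta|b|u_k^2\le(b+5\eta|b|)\hat u_k^2+\frac{CL}\eta\big((\tilde u_k-u_k)^2+(\hat u_k-u_k)^2\big).
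\]
We insert this in \eqref{key}. By \eqref{tilde}, \eqref{hat} and $\kappa\le\omega$, the last term contributes at most
\[
\frac{CL}{\eta\sqrt r}\sum_{k\in I}\frac{\cT_k}{r\omega}\le\eta\sum_{k\in I}\frac{\cT_k}{r\omega}.
\]
By the definition of $\psi$, we have $\kappa(b+5\eta|b|)=(1-2\eta)\gamma_*\log\psi(T)$. Together with \eqref{energy}, this gives
\begin{equation}\label{last}
\lambda(X)-\Lambda_r\le(1-2\eta)\sum_{k\in I}\Big(\gamma_*\E\big[\hat u_k^2\log\psi(T)\big]-\cE(G_k)\Big).
\end{equation}

\underline{Step 5}: We apply Lemma~\ref{lem:LS} to $v(x)=\E[\psi(T)\,|\,Z_{|x|}=x]$.

To check its hypothesis, let $i\notin x$. List the elements of $x$ in uniform order, followed by those of $[n]\setminus(x\cup\{i\})$ in uniform order. Inserting $i$ at a uniform place after the first block gives a chain $Z$ conditioned to pass through $x$. Inserting it at a uniform place before the second block gives a chain $Z'$ conditioned to pass through $x\cup\{i\}$.

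For every $t$ we have $Z_t\subset Z'_{t+1}$. By (S1), the corresponding levels satisfy $T'\le T+1$. So $\psi(T')\le q\,\psi(T)$, and hence $v(x\cup\{i\})\le q\,v(x)$.

By Jensen's inequality conditionally on $Z_K$, and by Lemma~\ref{lem:LS},
\[
\gamma_*\E\big[\hat u_k^2\log\psi(T)\big]\le\gamma_*\E_\mu\big[G_k^2\log v\big]\le\cE(G_k)+\gamma_*\log\big(\E\psi(T)\big)\,\E\hat u_k^2 .
\]
The logarithm is negative by \eqref{mean}. Also $\E\hat u_r=\E u_r>0$, because $X$ meets $S_r$. The right side of \eqref{last} is therefore negative.
\end{proof}

\subsection{Small radii}
Now let $n$ be large and $1\le r\le(\log n)^{100}$. Here we need the diagonal directions. As in \cite{BLL}, we treat the first coordinates separately. Let $m=\lfloor\sqrt n\rfloor$, and let $Q'$ be the cube of subsets of $[n]\setminus[m]$, of dimension $n'=n-m$. Primes denote objects attached to $Q'$. By Lemma~\ref{lem:radial}, together with $\Lambda'_0=0$ and $\Lambda_1'=\sqrt{n'}$,
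\begin{equation}\label{gap}
\Theta:=\Lambda'_r-\Lambda'_{r-1}\ge\sqrt{n'}/(4r).
\end{equation}

We recall the standard decomposition of the layers; see, e.g., \cite{Sri}. Write $A'=U+U^*$, where $U$ maps functions on $S'_k$ to functions on $S'_{k+1}$. For $k\le n'/2$ there is an orthogonal decomposition
\[
\ell^2(S'_k)=\bigoplus_{d=0}^kV_{k,d},
\]
in which $V_{k,0}$ consists of the constants. For $k+1\le n'/2$, the map $U$ sends $V_{k,d}$ onto $V_{k+1,d}$, and there it is $\sqrt{(k-d+1)(n'-k-d)}$ times an isometry. We call $d$ the \emph{degree}.

Step 1 of the next proof shows that a set with small links carries little low-degree mass. It is an elementary relative of the global hypercontractivity of \cite{KLLM}.

\begin{lemma}\label{lem:light}
Let $Y$ be Schwarz symmetric with $|Y|\le2|B_r|$. Every $g$ supported in $Y\cap Q'$ satisfies
\[
\ip g{A'g}\le\big(\Lambda'_{r-1}+n^{1/4+o(1)}\big)\|g\|^2+\Theta\ip g{\phi'_r}^2 .
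\]
\end{lemma}

\begin{proof}
By (S1), all $y\in Y$ have $|y|\le\log_2|Y|=n^{o(1)}$.

\underline{Step 1}: Let $k=r+l\le\log_2|Y|$ with $l\ge1$, and let $h\in\bigoplus_{d\le l}V_{k,d}$. We claim that
\begin{equation}\label{low}
\|\mathbf 1_Yh\|^2\le n^{-1/2+o(1)}\|h\|^2 .
\end{equation}
Write $h=U^r\alpha/r!$ with $\alpha\in\ell^2(S'_l)$, so that $h(y)=\sum_{s\subset y,\,|s|=l}\alpha(s)$. Then
\[
\|h\|^2\ge\frac{\|\alpha\|^2}{r!^2}\prod_{j=l}^{k-1}(j-l+1)(n'-j-l)=\binom{n'-2l}r\|\alpha\|^2\ge\frac12|B_r|\,\|\alpha\|^2 .
\]
Fix $s\in S'_l$. If $s\subset y\in Y\cap S'_k$, then by (S2) we may replace $s$ by any $l$-subset of $[m]$ and stay in $Y$. All the sets obtained in this way are distinct. So there are at most $|Y|/\binom ml$ such sets $y$. By the Cauchy--Schwarz inequality,
\[
\|\mathbf 1_Yh\|^2\le\binom kl\frac{|Y|}{\binom ml}\|\alpha\|^2\le4\Big(\frac km\Big)^l\|h\|^2,
\]
which proves \eqref{low}.

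\underline{Step 2}: Write $g=g^{(1)}+g^{(2)}$. Here $g^{(2)}$ is the sum, over $l\ge1$, of the components of $g$ of degree at most $l$ on the layer $S'_{r+l}$. By \eqref{low} and duality, $\|g^{(2)}\|\le n^{-1/4+o(1)}\|g\|$. On the layers concerned, $A'$ has norm at most $n^{1/2+o(1)}$. So replacing $g$ by $g^{(1)}$ changes $\ip g{A'g}$ by at most $n^{1/4+o(1)}\|g\|^2$.

For $d\ge1$, the part of $g^{(1)}$ of degree $d$ lives on the layers $d,\dots,r+d-1$. There $A'$ is a direct sum of $r\times r$ Jacobi matrices with entries $\sqrt{(j+1)(n'-2d-j)}\le a'_j$. So its largest eigenvalue is at most $\Lambda'_{r-1}$.

The part of degree $0$ is radial and lives on $B'_r$. There the top eigenfunction is $\phi'_r$. By interlacing, all other eigenvalues are at most $\Lambda'_{r-1}$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:small}
If $X$ is Schwarz symmetric, $|X|\le|B_r|$ and $X\ne B_r$, then $\lambda(X)<\Lambda_r$.
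\end{prop}

\begin{proof}
Let $Y=X\cup B_r$, which is Schwarz symmetric. For $z\subset[m]$ and a function $h$ on $Q_n$, define $h_z$ on $Q'$ by $h_z(y)=h(z\cup y)$.

\underline{Step 1}: We show that if $\supp h\subset Y$ and $\ip{h_\varnothing}{\phi'_r}=0$, then
\begin{equation}\label{coercive}
\ip h{Ah}\le(\Lambda_r-n^{1/3})\|h\|^2 .
\end{equation}
Let $w$ be the norm of $\phi'_r$ on $S'_r$. Separating the last term of $J$ gives $\Lambda'_r\le\Lambda'_{r-1}+2\sqrt{rn'}\,w$. So $w\ge n^{-o(1)}$, by \eqref{gap}.

Let $z\ne\varnothing$. If $y\in S'_r$ and $z\cup y\in Y$, then $z\cup y\in X$, and hence $y\in X$. So the number of such $y$ is at most $|X|/2\le\frac23|S'_r|$. By the Cauchy--Schwarz inequality,
\[
\ip{h_z}{\phi'_r}^2\le(1-w^2/3)\|h_z\|^2 .
\]
This also holds for $z=\varnothing$, by assumption.

By (S1), each $h_z$ is supported in $Y\cap Q'$, so Lemma~\ref{lem:light} applies to it. The edges in the first $m$ directions contribute at most $2\sqrt{m\log_2|Y|}\,\|h\|^2$. Summing over $z$, we get
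\[
\ip h{Ah}\le\big(\Lambda'_r-\Theta w^2/3+n^{1/4+o(1)}\big)\|h\|^2 .
\]
Since $\Lambda'_r\le\Lambda_r$ and $\Theta w^2\ge n^{1/2-o(1)}$, this proves \eqref{coercive}.

\underline{Step 2}: Let $f$ be the ground state of $X$. Write $f=t\phi_r+h$ with $\ip{h_\varnothing}{\phi'_r}=0$. Then $t>0$. Let $\tau$ be the value of $t\phi_r$ on $S_r$. We have
\[
(A-\Lambda_r)t\phi_r=(r+1)\tau\mathbf 1_{S_{r+1}},\qquad|h|\ge\tau\ \text{ on }B_r\setminus X .
\]
By \eqref{coercive},
\begin{align*}
\lambda(X)-\Lambda_r&\le2(r+1)\tau\sum_{x\in X\setminus B_r}|h(x)|-n^{1/3}\|h\|^2\\
&\le\tau^2\Big((r+1)^2n^{-1/3}|X\setminus B_r|-n^{1/3}|B_r\setminus X|\Big).
\end{align*}
This is negative, since $|B_r\setminus X|\ge\max\{1,|X\setminus B_r|\}$.
\end{proof}

\subsection{The main theorem}
We can now prove Theorem~\ref{thm:main}, which we restate in the form in which it is proved.

\begin{theorem}
Let $n$ be large and $1\le r\le n/2-n^{0.99}$. If $|X|\le|B_r|$ and $\lambda(X)\ge\Lambda_r$, then $X$ is a Hamming ball of radius $r$.
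\end{theorem}

\begin{proof}
Let $f\ge0$ be a unit function supported in $X$ with $\ip f{Af}=\lambda(X)$. The set $X^*=\supp f^*$ is Schwarz symmetric, and $|X^*|\le|B_r|$. By Lemma~\ref{lem:PS},
\[
\lambda(X^*)\ge\ip{f^*}{Af^*}\ge\ip f{Af}\ge\Lambda_r .
\]
Propositions~\ref{prop:large} and~\ref{prop:small} give $X^*=B_r$. So equality holds throughout, and $f^*=\phi_r$. By Lemma~\ref{lem:PS}, $f$ is a translate of $\phi_r$. Thus $X$ contains a ball of radius $r$, and it equals that ball because $|X|\le|B_r|$.
\end{proof}

\section{Applications}

\subsection{Sets of arbitrary size}
Let $\lambda_n(N)$ be the maximum of $\lambda(X)$ over $|X|=N$. For radii proportional to $n$, Theorem~\ref{thm:main} determines it up to a bounded error.

\begin{corollary}
Let $n$ be large, $(\log n)^{100}\le r\le n/2-n^{0.99}$, and $|B_{r-1}|\le N\le|B_r|$. Then
\[
0\le\Lambda_r-\lambda_n(N)\le(1+o(1))\frac{n-2r}{\sqrt{r(n-r)}} .
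\]
\end{corollary}

\begin{proof}
We have $\Lambda_{r-1}\le\lambda_n(N)\le\Lambda_r$. Now apply \eqref{incr}, and note that $\kappa=(n-2r)/\sqrt{r(n-r)}$.
\end{proof}

\subsection{A sharp uncertainty principle}
Asymptotic uncertainty principles on the cube are studied in \cite{PS}. The following one has the exact constant.

\begin{corollary}
Let $n$ and $r$ be as in Theorem~\ref{thm:main}. If $F:Q_n\to\R$ has at most $|B_r|$ nonzero Walsh--Fourier coefficients, then
\[
\sum_x|x|\,F(x)^2\ge\frac{n-\Lambda_r}2\sum_xF(x)^2 .
\]
Equality holds if and only if the Fourier transform of $F$ is a multiple of a translate of $\phi_r$.
\end{corollary}

\begin{proof}
The Fourier transform conjugates $A$ to multiplication by $n-2|x|$. Apply Theorem~\ref{thm:main} to the Fourier support of $F$.
\end{proof}

\appendix
\section{A two-point inequality}

We keep the notation $p,q,\omega,\kappa,\gamma$ of Section 5.1.

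\begin{lemma}\label{lem:two}
There is an absolute constant $c_0>0$ with the following property. Let $w_0,w_1>0$ satisfy $(1-p)w_0+pw_1=1$ and $w_1\le qw_0$, and let
\[
0\le\gamma_*\le\big(1+c_0\min\{(1-2p)^2,1/\log q\}\big)\gamma .
\]
Then, for all real $g_0,g_1$,
\[
\gamma_*\big((1-p)g_0^2\log w_0+pg_1^2\log w_1\big)\le\sqrt{p(1-p)}\,(g_0-g_1)^2 .
\]
\end{lemma}

\begin{proof}
Put $y=\log q$, $U=\log w_1$, $V=-\log w_0$ and $z=U+V$. Then $z\le y$ and $V=\log(1-p+pe^z)$. Both $U$ and $V$ have the sign of $z$, and we may assume that $z\ne0$. We must show that the quadratic form
\[
(g_0-g_1)^2+\gamma_*\omega Vg_0^2-\gamma_*\omega^{-1}Ug_1^2
\]
is nonnegative. One of its diagonal coefficients is positive. Its determinant is $\gamma_*UV(\Gamma(z)-\gamma_*)$, where
\[
\Gamma(z)=\frac\omega U-\frac1{\omega V}.
\]
So it suffices to prove $\Gamma(z)\ge\gamma_*$.

\underline{Step 1}: The function $\Gamma$ is strictly decreasing on $(-\infty,2y]$.

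The two poles at $z=0$ cancel, so $\Gamma$ is continuous. Since $V'=pe^U$ and $U'=(1-p)e^{-V}$, we have $\Gamma'<0$ if and only if
\[
q|V|e^{-V/2}>|U|e^{U/2}.
\]
The constraint on $w_0,w_1$ can be written as $e^{U/2}\sinh(U/2)=qe^{-V/2}\sinh(V/2)$. Hence the last inequality is equivalent to $\sinh(U/2)/U>\sinh(V/2)/V$, that is, to $|U|>|V|$.

The function $U-V=z-2V$ is strictly concave in $z$, and it vanishes at $z=0$ and at $z=2y$. So it is negative for $z<0$ and positive for $0<z<2y$. In both ranges $|U|>|V|$.

\underline{Step 2}: At $z=2y$ we have $U=V=y$, so $\Gamma(2y)=\gamma$. By Step 1, for $z\le y$,
\[
\Gamma(z)\ge\Gamma(y)=\frac{\omega}{\log(1/(2p))}-\frac1{\omega\log(2-2p)}>\gamma .
\]
As $s=1-2p\to0$, Taylor expansion gives
\[
\Gamma(y)=1+s^2/4+o(s^2),\qquad\gamma=1+s^2/6+o(s^2).
\]
As $p\to0$, we have $\Gamma(y)/\gamma=1+(\log2)/y+O(y^{-2})$. On compact subsets of $(0,1/2)$, the ratio $\Gamma(y)/\gamma$ is continuous in $p$ and greater than $1$. These three facts give the constant $c_0$.
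\end{proof}

\end{document}
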